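\documentclass[11pt, leqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\C}{\mathcal C}

\begin{document}

\title[Uniqueness for a Monge-Amp\`ere system]{A short proof of uniqueness for a system of Monge-Amp\`ere equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This note gives a short maximum principle proof that the system
\[
\det D^2u=\gamma|v|^p,\quad \det D^2v=\mu|u|^{n^2/p}\quad\text{in }\Omega,
\qquad u=v=0\quad\text{on }\p\Omega
\]
has, up to scaling, at most one nontrivial convex solution. N.~Q.~Le proved this for $p$ near $n$ on smooth, uniformly convex domains, and for $p=n$ on all bounded convex domains. The present argument needs no regularity at the boundary, and it applies to every $p>0$ and every bounded convex domain $\Omega\subset\R^n$.
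\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

Let $\Omega\subset\R^n$ $(n\geq 2)$ be a bounded open convex set, and let $p,\gamma,\mu$ be positive numbers. The subject of this note is the system
\begin{equation}\label{sys}
\left\{
\begin{alignedat}{2}
\det D^2u&=\gamma|v|^p\quad&&\text{in }\Omega,\\
\det D^2v&=\mu|u|^{n^2/p}\quad&&\text{in }\Omega,\\
u=v&=0&&\text{on }\p\Omega.
\end{alignedat}
\right.
\end{equation}
A solution is a pair of convex functions $u,v\in C(\overline\Omega)$ satisfying \eqref{sys} in the Aleksandrov sense. It is nontrivial if $(u,v)\neq(0,0)$. The scaling
\begin{equation}\label{scale}
(u,v)\mapsto(\tau^{p/n}u,\tau v),\qquad \tau>0,
\end{equation}
maps solutions to solutions, so uniqueness can only hold modulo \eqref{scale}.

For smooth, uniformly convex $\Omega$, Zhang and Qi \cite{ZQ} found that a nontrivial solution exists for exactly one value of $\gamma\mu^{p/n}$. Le \cite{L2} then obtained uniqueness in two situations.
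\begin{enumerate}
\item The domain is smooth and uniformly convex, and $|p-n|$ is small \cite[Theorem 1.2]{L2}. The proof linearizes the system along a sequence $p_k\to n$. It depends on global $C^{2,\beta}$ estimates, which come from the boundary theory of Savin \cite{S} and Le--Savin \cite{LS}.
\item The domain is any bounded convex domain, and $p=n$ \cite[Theorem 1.3]{L2}. The proof combines a nonlinear integration by parts with the variational formula for the Monge-Amp\`ere eigenvalue.
\end{enumerate}
The case of nonsmooth domains with $p\neq n$ is posed as a problem in \cite[Remark 1.4]{L2}.

For the single equation $\det D^2u=|u|^p$, uniqueness is known in all regimes. See Tso \cite{T} and Le \cite{L1} for $p<n$, Lions \cite{Li} and Le \cite{L1} for the eigenvalue problem $p=n$, and Huang \cite{Hu} and Zhou \cite{Z} for $p>n$. To name the eigenvalue, we recall the existence part of \cite[Theorem 1.1]{L1}, which goes back to \cite{Li,T} for smooth, uniformly convex domains.

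\begin{thm}\label{evthm}
Let $\lambda[\Omega]$ be the infimum of
$\int_\Omega|w|\det D^2w\,dx\big/\int_\Omega|w|^{n+1}\,dx$
over all nonzero convex $w\in C(\overline\Omega)$ vanishing on $\p\Omega$. Then $\lambda[\Omega]>0$, and some such $w$ solves $\det D^2w=\lambda[\Omega]|w|^n$ in $\Omega$.
\end{thm}

One calls $\lambda[\Omega]$ the Monge-Amp\`ere eigenvalue of $\Omega$, and $w$ a Monge-Amp\`ere eigenfunction. Theorem \ref{evthm} plays no role in the proof of our main result, which is the following.

\begin{thm}\label{main}
Let $\Omega\subset\R^n$ be a bounded open convex set and let $p>0$. Let $(u,v)$ be a nontrivial solution of \eqref{sys}. Let $(\hat u,\hat v)$ be a nontrivial solution of \eqref{sys} with $(\gamma,\mu)$ replaced by $(\hat\gamma,\hat\mu)$, where $0<\hat\gamma\leq\gamma$ and $0<\hat\mu\leq\mu$. Then $\hat\gamma=\gamma$, $\hat\mu=\mu$, and
\[
\hat u=\tau^{p/n}u,\qquad \hat v=\tau v\qquad\text{for some }\tau>0.
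\]
\end{thm}

Taking $(\hat\gamma,\hat\mu)=(\gamma,\mu)$ gives \cite[Theorem 1.2]{L2} without its restrictions on $p$ and $\Omega$, and settles the problem in \cite[Remark 1.4]{L2}. The second main result of \cite{L2} is an immediate consequence.

\begin{thm}\label{pn}
Let $\Omega\subset\R^n$ be a bounded open convex set. If $(u,v)$ is a nontrivial solution of \eqref{sys} with $p=n$ and $\gamma=\mu$, then $\mu=\lambda[\Omega]$, and $u=v$ is a Monge-Amp\`ere eigenfunction of $\Omega$.
\end{thm}

\begin{rem}
Theorem \ref{main} also shows that, on any bounded convex domain, at most one value of $\gamma\mu^{p/n}$ admits nontrivial solutions. Indeed, multiplying $\hat u$ by $c>0$ changes $(\hat\gamma,\hat\mu)$ into $(c^n\hat\gamma,c^{-n^2/p}\hat\mu)$ and preserves $\hat\gamma\hat\mu^{p/n}$. So we can always arrange that $\hat\gamma=\gamma$, and the theorem then applies to the two solutions in one order or the other.
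\end{rem}

Let us describe the proof and its sources. We scale one solution until it touches the other, and finish with the strong maximum principle. This is the classical argument for the simplicity of a principal eigenvalue; see \cite{Li} for the Monge-Amp\`ere operator, and \cite{M,MNST} for uniformly elliptic Lane-Emden systems. We arrange the touching on a compact subset of $\Omega$ only, and then show that the ordering extends up to the boundary. This idea is taken from Berestycki--Nirenberg \cite{BN} and Berestycki--Nirenberg--Varadhan \cite{BNV}. Our barrier is the solution of $\det D^2\psi=\text{const}$, which also serves as one in \cite{L2}.

The obstacle to this plan is that, for $p\neq n$, one of the functions $t^{p/n}$ and $t^{n/p}$ is not Lipschitz at $t=0$. We avoid it by comparing the powers $|u|^{n/(n+p)}$ and $|v|^{p/(n+p)}$, in which the right hand sides of the system become linear. Lemma \ref{power} provides the comparison principle for such powers. Its proof adapts the familiar derivation of Minkowski's $L^q$ inequality from convexity.

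Section \ref{compsec} contains the standard facts that we quote and two comparison lemmas. Theorems \ref{main} and \ref{pn} are proved in Sections \ref{mainsec} and \ref{pnsec}.

\section{Interior regularity and comparison lemmas}\label{compsec}

We quote two standard results on Aleksandrov solutions in a bounded open convex set $G\subset\R^n$.
\begin{enumerate}
\item[(A)] For each constant $c>0$, there is a convex $\psi\in C(\overline G)$ with $\det D^2\psi=c$ in $G$ and $\psi=0$ on $\p G$; see \cite[Theorem 2.13]{F} or \cite[Theorem 1]{Ha}.
\item[(B)] Let $w\in C(\overline G)$ be convex and constant on $\p G$. If $\det D^2w=f$ in $G$, where $f$ is positive and H\"older continuous on $\overline G$, then $w\in C^2(G)$ and the equation holds pointwise. This is Caffarelli's interior regularity theorem \cite{C1,C2}; see also \cite[Chapter 4]{F}.
\end{enumerate}
Define
\[
\C=\{w\in C(\overline\Omega)\cap C^2(\Omega):\ D^2w>0\text{ in }\Omega,\ w=0\text{ on }\p\Omega\},
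\qquad Mw=(\det D^2w)^{1/n}.
\]
Functions in $\C$ are negative in $\Omega$. For $w,\phi\in\C$ and $s,t>0$, we have $sw+t\phi\in\C$, and Minkowski's determinant inequality gives
\begin{equation}\label{mink}
M(sw+t\phi)\geq sMw+tM\phi.
\end{equation}

Both components of a nontrivial solution $(u,v)$ of \eqref{sys} belong to $\C$. Indeed, if one component vanishes identically, then the equations force the other to vanish too. Hence $u,v<0$ in $\Omega$ by convexity, and the right hand sides in \eqref{sys} are positive and locally Lipschitz in $\Omega$. Now apply (B) to $u$ on $\{u<-\e\}$ and to $v$ on $\{v<-\e\}$, and let $\e\to0$. For $G=\Omega$, the function $\psi$ in (A) also belongs to $\C$, by (B).

The first lemma is the classical strong comparison principle.

\begin{lem}\label{strong}
If $w,\hat w\in\C$ and $M\hat w\leq Mw$ in $\Omega$, then either $\hat w\equiv w$ or $|\hat w|<|w|$ in $\Omega$.
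\end{lem}

\begin{proof}
The matrix $A=(D^2\hat w)^{-1}$ is continuous and positive definite in $\Omega$, hence locally uniformly elliptic. By the arithmetic-geometric mean inequality,
\[
\operatorname{tr}(AD^2w)\geq n\,\frac{Mw}{M\hat w}\geq n=\operatorname{tr}(AD^2\hat w).
\]
So $z=w-\hat w=|\hat w|-|w|$ satisfies $\operatorname{tr}(AD^2z)\geq0$ in $\Omega$ and $z=0$ on $\p\Omega$. If $z\geq0$ at some point of $\Omega$, then $z$ attains its maximum in $\Omega$. Hopf's strong maximum principle \cite[Theorem 3.5]{GT} then shows that $z$ is constant, so $z\equiv0$.
\end{proof}

The second lemma is the key to the proof.

\begin{lem}\label{power}
Let $0<a<1$ and $w,\hat w,\phi\in\C$. If $(M\hat w)^a\leq(Mw)^a+(M\phi)^a$ in $\Omega$, then
\[
|\hat w|^a\leq|w|^a+|\phi|^a\quad\text{in }\Omega.
\]
\end{lem}

\begin{proof}
For $0<\theta<1$, put $s_\theta=\theta^{1-1/a}$ and $t_\theta=(1-\theta)^{1-1/a}$. For $X,Y>0$, the convexity of $r\mapsto r^{1/a}$ gives
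\begin{equation}\label{jensen}
(X^a+Y^a)^{1/a}=\Big(\theta\,\frac{X^a}{\theta}+(1-\theta)\frac{Y^a}{1-\theta}\Big)^{1/a}\leq s_\theta X+t_\theta Y,
\end{equation}
with equality when $\theta=X^a/(X^a+Y^a)$. For each fixed $\theta$, the hypothesis, \eqref{jensen} and \eqref{mink} imply
\[
M\hat w\leq s_\theta Mw+t_\theta M\phi\leq M(s_\theta w+t_\theta\phi)\quad\text{in }\Omega.
\]
By Lemma \ref{strong}, $|\hat w(x)|\leq s_\theta|w(x)|+t_\theta|\phi(x)|$ for all $x\in\Omega$ and all $\theta\in(0,1)$. Given $x$, choose the $\theta$ that yields equality in \eqref{jensen} for $X=|w(x)|$ and $Y=|\phi(x)|$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{mainsec}

\begin{proof}[Proof of Theorem \ref{main}]
Set $a=\frac{n}{n+p}$ and $b=\frac{p}{n+p}$. Both lie in $(0,1)$, and the equations give
\begin{equation}\label{lin}
\begin{aligned}
(Mu)^a&=\gamma^{a/n}|v|^b,&\qquad (Mv)^b&=\mu^{b/n}|u|^a,\\
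(M\hat u)^a&\leq\gamma^{a/n}|\hat v|^b,&\qquad (M\hat v)^b&\leq\mu^{b/n}|\hat u|^a.
\end{aligned}
\end{equation}
Let $\psi\in\C$ solve $\det D^2\psi=\max\{\gamma,\mu\}$. Fix a nonempty compact set $K\subset\Omega$ containing $\{|\psi|\geq1\}$. This is possible because $\psi$ is continuous on $\overline\Omega$ and vanishes on $\p\Omega$.

\medskip
\noindent{\it Step 1: Touching on $K$.}
Apply the scaling \eqref{scale} to $(u,v)$ with
\[
\tau=\max_K\,\max\big\{(\hat u/u)^{n/p},\ \hat v/v\big\}\in(0,\infty),
\]
and call the result $(u,v)$ again. Then \eqref{lin} still holds, and
\begin{equation}\label{order}
|\hat u|\leq|u|\quad\text{and}\quad|\hat v|\leq|v|
\end{equation}
on $K$, with equality in one of the two at some point $x_0\in K$. It remains to show that $(\hat u,\hat v)=(u,v)$ and $(\hat\gamma,\hat\mu)=(\gamma,\mu)$.

\medskip
\noindent{\it Step 2: The inequalities \eqref{order} hold in all of $\Omega$.}
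Suppose not. Then
\[
\delta:=\max_{\overline\Omega}\,\max\big\{|\hat u|^a-|u|^a,\ |\hat v|^b-|v|^b\big\}>0,
\]
and the maximum is attained at some $y\in\Omega$. By \eqref{lin} and the choice of $\psi$, we have in $\Omega$
\begin{align*}
(M\hat u)^a&\leq\gamma^{a/n}(|v|^b+\delta)\leq(Mu)^a+\big(M(\delta^{1/a}\psi)\big)^a,\\
(M\hat v)^b&\leq\mu^{b/n}(|u|^a+\delta)\leq(Mv)^b+\big(M(\delta^{1/b}\psi)\big)^b.
\end{align*}
Lemma \ref{power}, used once with exponent $a$ and once with exponent $b$, yields
\[
|\hat u|^a-|u|^a\leq\delta|\psi|^a\quad\text{and}\quad|\hat v|^b-|v|^b\leq\delta|\psi|^b\quad\text{in }\Omega.
\]
At $y$, one of the left hand sides equals $\delta$. Hence $|\psi(y)|\geq1$, and so $y\in K$. But on $K$ both left hand sides are nonpositive by Step 1, a contradiction.

\medskip
\noindent{\it Step 3: Conclusion.}
By Step 2 and \eqref{lin}, we have $M\hat u\leq Mu$ and $M\hat v\leq Mv$ in $\Omega$. Suppose that $\hat u(x_0)=u(x_0)$. Lemma \ref{strong} gives $\hat u\equiv u$, and therefore $\hat\gamma|\hat v|^p=\gamma|v|^p$ in $\Omega$. Since $\hat\gamma\leq\gamma$ and $|\hat v|\leq|v|$, this forces $\hat\gamma=\gamma$ and $\hat v\equiv v$. The second equation of \eqref{sys} then gives $\hat\mu=\mu$. If instead $\hat v(x_0)=v(x_0)$, the same argument applies with the two equations exchanged.
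\end{proof}

\section{Proof of Theorem \ref{pn}}\label{pnsec}

\begin{proof}[Proof of Theorem \ref{pn}]
Let $\lambda=\lambda[\Omega]$ and $w$ be as in Theorem \ref{evthm}. For $p=n$, the pair $(w,w)$ solves \eqref{sys} with constants $(\lambda,\lambda)$, while $(u,v)$ solves it with constants $(\mu,\mu)$. Either $\mu\leq\lambda$ or $\lambda\leq\mu$, so Theorem \ref{main} applies to these two solutions in a suitable order. It gives $\mu=\lambda$ and $u=v=\tau w$ for some $\tau>0$.
\end{proof}

\end{document}
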